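\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\pr}{pr}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\D{\mathbb{D}}
\def\Sp{\mathbb{S}}
\def\e{\varepsilon}

\title{\bf Alexander Polynomials and Embedded Topology\\ of Non-L\^e-Yomdin Surface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eyral, Ishikawa, Oka, and Turhan attach to a Zariski pair of irreducible plane curves a pair of surface singularities which are not of L\^e-Yomdin type. They conjecture that different Alexander polynomials lead to different Jordan forms of the monodromy, and hence to different embedded topologies. We disprove both assertions. The two Jordan forms always agree, and there are Zariski pairs with different Alexander polynomials whose surface singularities are ambient homeomorphic. On the other hand, the monodromy modulo $3$ distinguishes the singularities attached to Zariski's sextics, which thus form a Zariski pair of surface singularities outside the L\^e-Yomdin class.
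\end{abstract}

\section*{Introduction}

Let $C=V(f)\subset\P^2$ be an irreducible curve, where $f$ is a reduced form of degree $d$, and let $\Delta_C(t)$ be its Alexander polynomial. Two families of isolated surface singularities in $(\C^3,0)$ are built on $C$.
\begin{enumerate}
\item The {\em superisolated singularities} $f+f_{d+1}$ of Luengo \cite{Luengo}, which are the simplest L\^e-Yomdin singularities.
\item The singularities of Eyral, Ishikawa, Oka, and Turhan \cite{EIOT},
\begin{equation}\label{main}
g=z_1^2\,f(z_1,z_2,z_3)+h(z_2,z_3),
\end{equation}
where $h$ is a binary form of degree $d+3$. Their multiplicity is $m:=d+2$ and their tangent cone is the non-reduced curve $C+2L$, with $L=\{z_1=0\}$.
\end{enumerate}
For the second family we always assume:
\begin{itemize}
\item[(H)] the binary form $f(0,z_2,z_3)\,h(z_2,z_3)$ has only simple roots, and $h$ does not vanish at any point of $\Sing(C)$.
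\end{itemize}
This follows from the non-degeneracy conditions of \cite{EIOT}. All those conditions hold when the coordinates and $h$ are general.

Suppose that $(C_0,C_1)$ is a Zariski pair, so that the curves have the same degree and equisingular points but are embedded differently in $\P^2$. Artal \cite{ArtalMem} proved that if $\Delta_{C_0}\neq\Delta_{C_1}$, then the monodromies of the two superisolated singularities have different Jordan forms. These germs therefore form a {\em Zariski pair of surface singularities}: they have the same abstract topology and monodromy zeta function, but different embedded topologies.

According to \cite{EIOT}, all the known pairs of this kind consist of (possibly weighted) L\^e-Yomdin singularities. That paper considers the germs $g_0,g_1$ given by \eqref{main} for curves with Newton non-degenerate singularities. It shows that they have the same abstract topology and zeta function, and that no $\mu$-constant path joins them in a natural space of polynomials with their Newton boundary. The following is left open.

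\medskip
\noindent{\bf Conjecture} (\cite[Conjecture 2.8]{EIOT}). {\em If $\Delta_{C_0}\neq\Delta_{C_1}$, then the monodromies of $g_0$ and $g_1$ have different Jordan forms, and therefore $(V(g_0),0)$ and $(V(g_1),0)$ have different embedded topologies.}
\medskip

Our results are gathered in the next statement, cf.~Theorems~\ref{jordan}, \ref{counter}, and~\ref{sextics}.

\begin{theo}\label{summary}
For a Zariski pair $(C_0,C_1)$ of irreducible curves, let $g_j=z_1^2f_j+h_j$ satisfy {\rm(H)}.
\begin{enumerate}
\item The complex monodromies of $g_0$ and $g_1$ always have the same Jordan form.
\item For every sufficiently large odd $n$, there is such a pair of degree $15n$, with only $E_8$ singularities, for which
$$\Delta_{C_0}=\Phi_{15},\qquad \Delta_{C_1}=1,$$
and yet $(\C^3,V(g_0),0)$ and $(\C^3,V(g_1),0)$ are homeomorphic. Here $\Phi_{15}$ is the cyclotomic polynomial.
\item For Zariski's pair of six-cuspidal sextics, $(\C^3,V(g_0),0)$ and $(\C^3,V(g_1),0)$ are not homeomorphic.
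\end{enumerate}
\end{theo}

Thus the first assertion of the conjecture fails for every pair, and the second one fails in general. Part (3), combined with \cite{EIOT}, still produces a Zariski pair of non-L\^e-Yomdin surface singularities.

The reason behind (1) is that the tangent cone contributes to the Milnor fiber through a cyclic cover of degree $d+2$, whereas the roots of $\Delta_C$ are $d$-th roots of unity. Part (2) takes most of the work, because the classification of singularities by their Seifert forms in higher dimensions does not apply to surfaces. We obtain both germs from a single one, with smooth $C$, by cutting and pasting near some Hopf circles. A Witt-type theorem over $\Z[\Z/m]$ matches the two decompositions and controls the effect on the link. The topological classification of $4$-manifolds then gives the homeomorphism. No smooth equivalence of the links in $\Sp^5$ is claimed.

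Several ingredients have precedents. Four-dimensional topology was applied to Milnor fibrations by Perron \cite{Perron} and Saeki \cite{Saeki}. Cancellation over cyclic group rings was used for embedded surfaces by Lee and Wilczy\'nski \cite{LW}. The isotropic sublattices in Lemma~\ref{reserve} are of the kind studied in \cite{Rudolph,BFLL}. The curves in \S\ref{sec_curves} adapt Artal's construction of Zariski's sextics \cite{ArtalZ}.

In \S\ref{sec_prelim} we state the results that are used without proof. The cut-and-paste model is set up in \S\ref{sec_model}. The homeomorphism is constructed in \S\ref{sec_homeo} and the curves in \S\ref{sec_curves}. Finally, \S\ref{sec_jordan} and \S\ref{sec_modp} deal with the monodromy over $\C$ and modulo $p$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Open books on the 5-sphere}

\begin{defi}
A smooth map $G:\Sp^5\to\C$ is an {\em open book map} if $0$ is a regular value and $\arg G$ is a submersion outside the {\em binding} $K=G^{-1}(0)$. Its {\em page} is $F=G^{-1}([0,\infty))$.
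\end{defi}

By Ehresmann's theorem, a smooth path of open book maps gives isotopic open books. All ours will be isotopic to Milnor open books, so $F$ is simply connected and $K$ is connected \cite{Milnor}. The normal framing of $K$ given by $G$ defines a spin structure on $K$, which is the one induced from $F$.

Put $H=H_2(F;\Z)$. The Seifert form $S$ on $H$ is unimodular, and its inverse is the variation operator \cite[\S2]{AGV}. The intersection form is $\pm(S+S^T)$, and
\begin{equation}\label{asym}
S(y,x)=-S(x,ty),
\end{equation}
where $t$ is the monodromy or its inverse, depending on conventions.

Define $\delta:H\to H_1(K)$ as follows. Represent $x$ by a cycle in the interior of $F$, take a $3$-chain in $\Sp^5$ bounded by it, and intersect this chain with $K$. Up to sign, $\delta$ is the isomorphism $x\mapsto S(x,\cdot)\in H^*=H_2(F,K)$ followed by the boundary map. In particular,
\begin{equation}\label{boundary}
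S(x,w)=\pm\,\delta(x)\cdot w\qquad\text{for } w\in H_2(K).
\end{equation}

\begin{prop}\label{criterion}
Consider two such open books. Let $\Psi:H_0\to H_1$ be an isomorphism of Seifert forms. Let $\varphi:K_0\to K_1$ be a diffeomorphism preserving orientations and spin structures, with $\delta\Psi=\varphi_*\delta$. Then $(\Sp^5,K_0)$ and $(\Sp^5,K_1)$ are homeomorphic.
\end{prop}

\begin{proof}
The map $\Psi$ is an isometry of even intersection forms. By hypothesis, $(\varphi,\Psi)$ is compatible with the maps $H_2(F_j,K_j)\to H_1(K_j)$. By duality, it is also compatible with $H_2(K_j)\to H_2(F_j)$. Moreover, $F_0\cup_\varphi-F_1$ is spin and both Kirby-Siebenmann invariants vanish. Under these conditions, Boyer's theorem \cite[0.7, 0.8]{Boyer} extends $\varphi$ to a homeomorphism $F_0\to F_1$ inducing $\Psi$.

After this identification the two geometric monodromies have the same variation. Orson and Powell \cite[Theorem A]{OP} prove that, on a compact simply connected $4$-manifold with non-empty connected boundary, two homeomorphisms which fix the boundary pointwise and have the same variation are isotopic relative to the boundary. Hence the open books are homeomorphic.
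\end{proof}

\subsection{Quadratic modules}

Let $m\geq3$ be odd and $R=\Z[t]/(t^m-1)$, with involution $\bar t=t^{-1}$ and augmentation $\aug:R\to\Z$. Put
$$s=t^{(m+1)/2},\qquad N=1+t+\dots+t^{m-1}.$$
Then $s^2=t$, and the annihilator of $s-s^{-1}$ is $\Z N$.

A {\em quadratic module} is a finitely generated projective $R$-module $U$ with a possibly degenerate skew-hermitian form $\langle\,,\rangle$ and a map $Q:U\to R/\{r+\bar r\}$ such that
$$Q(u)-\overline{Q(u)}=\langle u,u\rangle,\quad Q(ru)=r\bar r\,Q(u),\quad Q(u+v)=Q(u)+Q(v)+\langle u,v\rangle.$$
Since $m$ is odd, $r\mapsto(r-\bar r,\ \aug r\bmod 2)$ identifies $R/\{r+\bar r\}$ with $\{r:\bar r=-r\}\times\Z/2$. Thus giving $Q$ amounts to giving $\aug Q\bmod 2$.

A {\em hyperbolic pair} is a pair $(e,e')$ with $Q(e)=Q(e')=0$ and $\langle e,e'\rangle=1$. If $U$ is free and unimodular of rank $k$, then $U\oplus(-U)$ has a basis of $k$ orthogonal hyperbolic pairs.

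Let $e,v\in U$ satisfy $Q(e)=0=\langle e,v\rangle$, and let $c\in R$ represent $Q(v)$. The associated {\em transvection} is the isometry
\begin{equation}\label{transv}
T(x)=x+\langle x,e\rangle v+\langle x,v\rangle e+c\,\langle x,e\rangle e .
\end{equation}
The ring $R$ is noetherian of dimension one, so its absolute stable rank is at most $2$. The transitivity theorem of Magurn, van der Kallen, and Vaserstein then reads as follows.

\begin{theo}[{\cite[\S8]{MKV}}]\label{witt}
If $U$ contains four mutually orthogonal hyperbolic pairs, then the group generated by the transvections acts transitively on the hyperbolic pairs of $U$.
\end{theo}

\subsection{Alexander polynomials}\label{sec_alex}

Let $C$ be irreducible and transverse to $L$, and write $\C^2=\P^2\setminus L$. For $\lambda\neq1$, one has $H_1(\C^2\setminus C;\C_\lambda)\neq0$ if and only if $\Delta_C(\lambda)=0$. The roots of $\Delta_C$ are $d$-th roots of unity, $\Delta_C$ divides the product of the local Alexander polynomials, and $\Delta_C(1)=\pm1$, see \cite{Libgober}. In particular, $\Delta_C(-1)$ is odd.

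For $0<k<d$, the multiplicity of $e^{2\pi ik/d}$ as a root of $\Delta_C$ is $\ell_k+\ell_{d-k}$, where
\begin{equation}\label{esnault}
\ell_k=\dim H^1\big(\P^2,\mathcal J(\tfrac kd C)(k-3)\big)
\end{equation}
and $\mathcal J$ denotes the multiplier ideal, see \cite{Esnault,LV}.

\section{Preparations: a Model for the Milnor Open Book}\label{sec_model}

Write $\Phi=z_1^2f$. Since $g(\e z)=\e^m(\Phi+\e h)$, the Milnor open book of $g$ is given by $\Phi+\e h$ on the unit sphere, for small $\e>0$. We regard $\Sp^5$ as the Hopf circle bundle over $\P^2$. Over $\C^2$ it is trivialized as $\Sp^1\times\C^2$ by $\theta=\arg z_1$. On $\C^2$ we write $f$ for $f(1,x,y)$.

\begin{lemma}[Step 0]\label{step0}
Let $(f_\tau,h_\tau)$, $\tau\in[0,1]$, be a smooth family satisfying {\rm(H)}. Let $a_\tau:\Sp^5\to\C$ be a smooth family equal to $h_\tau$ over a fixed neighborhood of $L$. Assume one of the following.
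\begin{enumerate}
\item All the curves $C_\tau$ are smooth.
\item The form $f_\tau$ does not depend on $\tau$. On the Hopf circle over each singular point, $a_\tau$ does not vanish and $\arg a_\tau$ has positive derivative.
\end{enumerate}
Then $G=\Phi_\tau+\e a_\tau$ is an open book map for all $\tau$ and all sufficiently small $\e>0$.
\end{lemma}

\begin{proof}
The conditions of the definition hold at $z$ if $dG$ maps the horizontal space $z^\perp$ onto $\C$. They also hold if $G(z)\neq0$ and $\arg G$ has positive derivative along the Hopf circle. Suppose that both fail along a sequence $(z,\tau,\e)\to(z^0,\tau^0,0)$. We drop $\tau$ from the notation.

If $\Phi(z^0)\neq0$, the derivative of $\arg G$ tends to $m$. If $z^0$ lies over a smooth point of $C\setminus L$, then $dG|_{z^\perp}$ is eventually onto. Both cases are impossible.

Let $z^0$ lie over a singular point of $C$. Since $d\Phi|_{z^\perp}$ is complex linear and $dG|_{z^\perp}$ is not onto, $d\Phi|_{z^\perp}=O(\e)$. Euler's formula gives $|d\Phi|^2=|d\Phi|_{z^\perp}|^2+m^2|\Phi|^2$, and the \L ojasiewicz inequality gives $\Phi=o(|d\Phi|)$. Hence $\Phi=o(\e)$. The derivative of $\arg G$ then tends to that of $\arg a$, which is positive.

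Finally, let $z^0$ lie over $L$. Here $G$ is holomorphic, so $dG|_{z^\perp}=0$. This means that $\partial_iG=c\bar z_i$ for all $i$, where $c=m\Phi+(m+1)\e h\to0$. With $\xi=\bar z_3\partial_2-\bar z_2\partial_3$, one gets
$$z_1(2f+z_1\partial_1f)=c\bar z_1,\qquad z_1^2\,\xi f+\e\,\xi h=0.$$
If $z_1=0$, then $\Phi=0$ and $\xi h=0$, so $h\neq0$ by (H). If $z_1\neq0$ along the sequence, the first equation gives $f(z^0)=0$. Then $\xi f(z^0)\neq0$ and $h(z^0)\neq0$ by (H). The second equation gives $z_1^2=O(\e)$, so $\Phi=o(\e)$. In both cases $G\neq0$, and the derivative $m+\mathrm{Re}(\e h/G)$ of $\arg G$ tends to $m+1$. This is the final contradiction.
\end{proof}

Choose disjoint Milnor balls $B_1,\dots,B_r\subset\C^2$ at the singular points of $C$, and a large round ball $\D\subset\C^2$ containing them. Let $\rho_i$ be a bump function supported in the interior of $B_i$ and equal to $1$ near its center. Let $\rho_\infty$ be a bump function equal to $1$ near $L$ and to $0$ near $\D$. Define
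$$G=\Phi+\e\Big(\rho_\infty h+\sum_i\rho_i\,e^{i\theta}z_1^m\Big),\qquad
G'=\Phi+\e\Big(\rho_\infty h+\sum_i\rho_i\,z_1^m\Big).$$
Both are open book maps by Lemma~\ref{step0}(2). On the circle over a singular point, $h$ and $e^{i\theta}z_1^m$ are non-zero constant multiples of $e^{i(m+1)\theta}$. Joining these constants in $\C^*$, the same lemma shows that $G$ gives the Milnor open book of $g$.

Primes will indicate the objects attached to $G'$. The two maps agree outside the solid tori $\Sp^1\times B_i$. There, up to a positive factor,
\begin{equation}\label{local}
G=e^{im\theta}(f+\e\rho_ie^{i\theta}),\qquad G'=e^{im\theta}(f+\e\rho_i).
\end{equation}
Over $\D$, the binding $K'$ is a product $\Sp^1\times\Sigma$. The surface $\Sigma$ is a smoothing of $C\cap\D$, so it is connected and has $d$ boundary circles. We identify it with the slice $\theta=0$. Each $\Sigma_i=\Sigma\cap B_i$ is a Milnor fiber.

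\begin{lemma}[Step 1]\label{step1}
Let $g_0,g_1$ be as in \eqref{main}, with the same $d$. If $\D$ is large and $\e$ is small, then $G_0'$ and $G_1'$ are joined by a path of open book maps whose quotient by $z_1^m$ is independent of $\theta$ over a neighborhood of $\D$. The resulting isotopy can be chosen to map $\Sp^1\times\Sigma^0$ onto $\Sp^1\times\Sigma^1$ as a product with the identity of $\Sp^1$.
\end{lemma}

\begin{proof}
First replace $f_j$ by $f_j+\sigma z_1^d$, for $0\le\sigma\le\sigma_0$ with $\sigma_0$ small. Near the singular points the map is $z_1^m(f_j+\sigma+\e)$, which clearly satisfies the conditions of the definition. Elsewhere the proof of Lemma~\ref{step0} applies.

The two curves are now smooth. The pairs $(f,h)$ with smooth $C$ satisfying (H) form a Zariski open set, so we can join them by a path. Apply Lemma~\ref{step0}(1), interpolating linearly the sums $\sum\rho_iz_1^m$. Take $\D$ so large that all the curves involved are transverse to $\partial\D$. The surfaces $\Sigma$ then form a smooth proper family. A trivialization of this family extends to one of the open books.
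\end{proof}

\section{Construction of the Homeomorphism}\label{sec_homeo}

\begin{defi}
A {\em spare ball} for $C$ is a closed ball $B\subset\C^2$ such that $(B,B\cap C)$ is diffeomorphic to a Milnor ball of $x^6+y^7$ together with a Milnor fiber.
\end{defi}

This section is devoted to the proof of the following result.

\begin{theo}\label{homeo}
Let $C_0,C_1$ be curves of degree $d$, with $\gcd(d+2,30)=1$. Assume that they have the same number of singular points, all of type $E_8$, and that each has $13$ disjoint spare balls. If $g_0,g_1$ satisfy {\rm(H)}, then $(\C^3,V(g_0),0)$ and $(\C^3,V(g_1),0)$ are homeomorphic.
\end{theo}

At each singular point choose holomorphic coordinates with $f_j=x^3+y^5$. Use the same small ball and the same bump function in all these coordinates, away from the spare balls. By \eqref{local}, this gives {\em standard identifications} $\Sp^1\times B_{0,i}=\Sp^1\times B_{1,i}$ which respect the open books of both $G$ and $G'$. They also respect orientations and spin structures, since any two oriented balls in $\C^2$ are isotopic.

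\subsection{Splitting of the Seifert form}

We omit the index $j$ for the moment. Let $F_i$ and $F_i'$ be the parts of the pages in $\Sp^1\times B_i$, and let $F^{\rm out}$ be their common remaining part. Put $Y_i=H_2(F_i)$, $\Lambda_i=H_2(F_i')$, and $Z=H_2(F^{\rm out})$.

\begin{lemma}\label{split}
There are decompositions
$$H=Z\oplus\bigoplus_iY_i,\qquad H'=Z\oplus\bigoplus_i\Lambda_i,$$
orthogonal on both sides for the Seifert forms. The form on $Z$ is the same in both. The forms on $Y_i$ and $\Lambda_i$ are preserved by the standard identifications.
\end{lemma}

\begin{proof}
Either page meets $\Sp^1\times\partial B_i$ in the $m$-fold cyclic cover $X_i$ of the exterior of the $(3,5)$ torus knot. This is a knot exterior in the Brieskorn homology sphere with exponents $(3,5,m)$. Hence $H_2(X_i)=0$, and $H_1(X_i)=\Z$ is generated by a lifted meridian. Along this meridian $\theta$ has degree $\pm1$, so $H_1(X_i)$ injects into $H_1(F_i)$ and into $H_1(F_i')$. The Mayer-Vietoris sequence now gives the direct sums.

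A $2$-cycle in the interior of $\Sp^1\times B_i$ bounds there. Therefore it does not link any cycle outside, and its linking numbers with cycles inside are computed within $\Sp^1\times B_i$.
\end{proof}

\subsection{The quadratic module}

Let $B$ be one of the $B_i$ or a spare ball, and put $\Lambda_B=H_2(F'\cap(\Sp^1\times B))$. Away from the binding, this part of the page is the $m$-fold cyclic cover of $B\setminus\Sigma$. The monodromy acts on $\Lambda_B$ by a generating deck transformation, since rotating $\theta$ moves cycles through the pages.

Up to homotopy, $B\setminus\Sigma$ is the product of the Milnor fiber and a meridian, with a $2$-cell attached along each vanishing cycle. It is thus a wedge of a circle and $2$-spheres. So $\Lambda_B$ is a free $R$-module generated by spheres, and
$$\Lambda_B/(t-1)\Lambda_B=H_2(B\setminus\Sigma)\cong H_1(\Sigma\cap B),$$
where a loop corresponds to the tube around it. Denote by $[u]\in H_1(\Sigma)$ the image of $u\in\Lambda_B$.

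On a sphere the map $\theta$ is null-homotopic. Hence $u$ is homologous in $\Sp^5\setminus K'$ to the tube around $[u]$. Also, $Nu$ is the transfer of this tube, which is parallel in the page to $\pm\,\Sp^1\times[u]\subset K'$. Using \eqref{boundary} and fixing orientations suitably, we get
\begin{equation}\label{tube}
\delta(u)=[u],\qquad S(x,Nu)=\delta(x)\cdot[u]\quad(x\in H').
\end{equation}
Here $y\cdot\gamma$ stands for the intersection of $y\in H_1(K')$ with $\Sp^1\times\gamma$. This extends the intersection form of $\Sigma$.

For $x\in H'$ and $u\in\Lambda_B$ define
$$\langle x,u\rangle=\sum_{k=0}^{m-1}S(x,st^ku)\,t^k\in R.$$
This pairing is linear in $x$ and antilinear in $u$. Writing $(\ )_0$ for the constant coefficient, \eqref{asym} and \eqref{tube} yield
\begin{equation}\label{recover}
S(x,u)=\big(s\langle x,u\rangle\big)_0,\quad
S(u,x)=-\big(s\overline{\langle x,u\rangle}\big)_0,\quad
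\aug\langle x,u\rangle=\delta(x)\cdot[u].
\end{equation}
In particular, the pairing is skew-hermitian on the modules $\Lambda_B$.

The spin structure of $K'$ restricts to $\Sigma$. Let $\kappa:H_1(\Sigma)\to\Z/2$ be the corresponding quadratic refinement of the intersection form. The rule $\aug Q(u)\equiv\kappa([u])$ makes $\Lambda_B$ a quadratic module. By Lemma~\ref{split}, each $\Lambda_i$ is unimodular of rank $8$.

\begin{lemma}\label{reserve}
The sum of the modules $\Lambda_B$ over $13$ disjoint spare balls contains $12$ mutually orthogonal hyperbolic pairs. It is orthogonal to all the $\Lambda_i$.
\end{lemma}

\begin{proof}
Modules of disjoint balls are orthogonal, as in Lemma~\ref{split}. Let $B$ be a spare ball. Then $\Sigma\cap B$ is a pushed-in Seifert surface of the $(6,7)$ torus knot. Let $A$ be its Seifert matrix.

In a basis lifting the tubes, the equivariant intersection form of the cyclic cover of $B\setminus\Sigma$ is $(1-t)A+(1-t^{-1})A^T$, see \cite{Ko} or \cite[Lemma 5.4 and its proof]{COT}. This holds up to sign and transposition, which do not affect the argument. By \eqref{recover}, the same form equals $\pm(s-s^{-1})\langle\,,\rangle$. Therefore $\langle\,,\rangle$ has matrix
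$$\pm(sA-s^{-1}A^T)+NA',$$
where $A'$ is an integral skew-symmetric matrix.

By the Thom-Sebastiani formula \cite[\S2]{AGV}, $A$ is up to sign the tensor product of the matrices of sizes $5$ and $6$ with $1$ on the diagonal and $-1$ just above it. In the product basis $e_{kl}$, take
$$a=3e_{33}+2e_{43}+e_{53}+2e_{34}+e_{35}-2e_{22}+e_{11},\qquad b=a+e_{36}.$$
Direct calculation gives $A(a,a)=A(b,b)=A(b,a)=0$ and $A(a,b)=-1$. Hence $\langle a,a\rangle=\langle b,b\rangle=0$ and $\langle a,b\rangle=\pm s^{\pm1}+kN$ for some $k\in\Z$. The augmentation of the latter is $[a]\cdot[b]=\pm1$, which forces $k=0$. Multiplying $b$ by $\pm s^{\pm1}$, we obtain $\langle a,b\rangle=1$.

The $13$ pairs so obtained span over $\Z$ a unimodular symplectic lattice of rank $26$ with a $\Z/2$-valued quadratic refinement. By Arf's classification, it has a symplectic basis in which the refinement vanishes on both vectors of at least $12$ pairs.
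\end{proof}

\subsection{Matching the two decompositions}

From now on we identify the open books of $G_0'$ and $G_1'$ by Lemma~\ref{step1}. There is then a single lattice $H'$, a single product $\Sp^1\times\Sigma\subset K'$, and a single form $\kappa$. The surface $\Sigma$ contains two systems of subsurfaces, $\Sigma_{0,i}$ and $\Sigma_{1,i}$.

Let $U$ be the external direct sum of all the modules $\Lambda_B$, for both values of $j$. It maps to $H'$ and to $H_1(\Sigma)$. The formulas above make it a free quadratic module, paired with $H'$.

\begin{lemma}\label{extend}
Let $T$ be a transvection of $U$. Then \eqref{transv} also defines an automorphism of $(H',S)$. It satisfies $\delta T=\bar T\delta$, where
\begin{equation}\label{bar}
\bar T(y)=y+(y\cdot[e])[v]+(y\cdot[v])[e]+\aug(c)\,(y\cdot[e])[e].
\end{equation}
\end{lemma}

\begin{proof}
Write $T=1+E$. By \eqref{recover}, $S(Tx,Ty)-S(x,y)$ is the constant coefficient of
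$$s\big(\langle x,Ey\rangle-\overline{\langle y,Ex\rangle}+\langle Ex,Ey\rangle\big)
=s\,\langle x,e\rangle\overline{\langle y,e\rangle}\,\big(\bar c-c+\langle v,v\rangle\big)=0 .$$
Since $S$ is unimodular, $T$ is bijective. The last assertion follows from \eqref{tube} and \eqref{recover}.
\end{proof}

\begin{lemma}\label{match}
Some product $\Psi$ of transvections of $U$ restricts to the standard identification $\Lambda_{0,i}\to\Lambda_{1,i}$ for every $i$.
\end{lemma}

\begin{proof}
The standard identifications are isometries of quadratic modules. Suppose that $\Psi$ works for the indices smaller than $i$, and let $U_i$ be the orthogonal complement of $\Lambda_{1,1},\dots,\Lambda_{1,i-1}$ in $U$.

By Lemma~\ref{reserve}, $U_i$ contains $\Psi\Lambda_{0,i}$ together with $12$ hyperbolic pairs orthogonal to it and to each other. The same is true of $\Lambda_{1,i}$. Eight hyperbolic pairs span a module containing a copy of $-\Lambda_{1,i}$. Hence the required isometry $\Psi\Lambda_{0,i}\to\Lambda_{1,i}$ extends to an isometry between two submodules of $U_i$, each spanned by $8$ hyperbolic pairs. Four more pairs are left over, orthogonal to the first submodule.

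Now move the $8$ pairs to their targets one at a time. At each step apply Theorem~\ref{witt} in the orthogonal complement of the pairs already matched, which contains the images of the four remaining pairs. The transvections used fix everything matched before. This completes the induction.
\end{proof}

By Lemma~\ref{extend}, $\Psi$ acts on $(H',S)$. By Lemma~\ref{split}, it maps $Z_0$ onto $Z_1$.

\begin{lemma}\label{surface}
There is a diffeomorphism $\varphi'$ of $K'$, preserving the orientation and the spin structure, such that $\delta\Psi=\varphi'_*\delta$ and $\varphi'$ restricts to the standard identifications $\Sp^1\times\Sigma_{0,i}\to\Sp^1\times\Sigma_{1,i}$.
\end{lemma}

\begin{proof}
Glue a sphere with $d$ holes to $\Sigma$ to get a closed surface $\Sigma^+$. The spin structure, and hence $\kappa$, extends to $\Sigma^+$. Formula \eqref{bar} defines a symplectic automorphism of $H_1(\Sigma^+)$. It preserves $\kappa$, because $\kappa([e])=0$, $[e]\cdot[v]=0$, and $\aug(c)\equiv\kappa([v])$.

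Let $\psi$ be the product of these automorphisms corresponding to $\Psi$. It fixes the classes $a_1,\dots,a_d$ of the boundary circles of $\Sigma$. It also induces the standard identifications $H_1(\Sigma_{0,i})\to H_1(\Sigma_{1,i})$. We claim that $\psi$ is induced by a diffeomorphism $\chi$ which is supported in the interior of $\Sigma$ and restricts to the standard identifications $\Sigma_{0,i}\to\Sigma_{1,i}$.

Each $\Sigma_{j,i}$ has one boundary circle, so the complements of the two systems are connected. By the classification of surfaces, there is a diffeomorphism $\chi_1$ with the required support and restrictions. Then $\chi_{1*}^{-1}\psi$ fixes all the $a_k$ and every element of each $H_1(\Sigma_{0,i})$.

Choose a subsurface $\Sigma''$ of $\Sigma\setminus\bigcup\Sigma_{0,i}$ of maximal genus with one boundary circle, and a geometric symplectic basis $\{c_l\}$ of it. The group of symplectic automorphisms fixing the above classes is generated by $\mathrm{Sp}(H_1(\Sigma''))$ and the symplectic transvections along $a_k+c_l$, $a_k$, and $a_k+a_{k'}$ with $k\neq k'$. All of them are induced by products of Dehn twists in $\Sigma\setminus\bigcup\Sigma_{0,i}$. This proves the claim.

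Let $\varphi'$ be $\mathrm{id}\times\chi$ on $\Sp^1\times\Sigma$ and the identity elsewhere. Both $H_1(K')$ and $H_1(\Sigma^+)$ come with maps
$$H_1(\Sigma)\xrightarrow{\ \iota\ }H_1(\,\cdot\,)\xrightarrow{\ \res\ }H_1(\Sigma,\partial\Sigma),$$
and the composite is the same in the two cases. Consequently, the product of the maps \eqref{bar} acts on both groups as $1+\iota\,\nu\res$, with the same $\nu:H_1(\Sigma,\partial\Sigma)\to H_1(\Sigma)$. Likewise, $\varphi'$ and $\chi$ act by this formula with $\nu$ replaced by the variation of $\chi$. For $\Sigma^+$ the map $\iota$ is injective and $\res$ is onto. So $\nu$ is the variation of $\chi$, and $\delta\Psi=\varphi'_*\delta$.

Finally, the change of spin structure under $\varphi'$ comes from a class in $H^1(\Sigma,\partial\Sigma;\Z/2)$. This group injects into $H^1(\Sigma^+;\Z/2)$, where the class vanishes because $\psi$ preserves $\kappa$.
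\end{proof}

\begin{proof}[Proof of Theorem~\ref{homeo}]
Let $K_j^{\rm out}$ be the closure of $K'\setminus\bigcup_i\Sp^1\times\Sigma_{j,i}$. The binding $K_j$ is the union of $K_j^{\rm out}$ and the pieces
$$K_{j,i}=\{f_j+\e\rho_ie^{i\theta}=0\}\subset\Sp^1\times B_{j,i}.$$
Define $\varphi:K_0\to K_1$ to be $\varphi'$ on $K_0^{\rm out}$ and the standard identification on each $K_{0,i}$. It preserves the spin structure on every piece. Each $K_{j,i}$ is attached along a single torus, so by Mayer-Vietoris a class in $H^1(K_j;\Z/2)$ vanishing on all the pieces is zero. Hence $\varphi$ preserves the spin structure.

Using Lemma~\ref{split}, define $\widehat\Psi:H_0\to H_1$ to be $\Psi$ on $Z_0$ and the standard identification on each $Y_{0,i}$. This is an isomorphism of Seifert forms. It remains to check that $\delta\widehat\Psi=\varphi_*\delta$.

On $Y_{0,i}$ this is clear, since $\delta$ can be computed inside the solid torus. Let $z\in Z_0$. The complement of the solid tori in $\Sp^5$ has no second homology. So $\delta(z)$ is represented by a class $y_0\in H_1(K_0^{\rm out})$ which works for both $K'$ and $K_0$. Similarly, $\delta(\Psi z)$ is represented by some $y_1\in H_1(K_1^{\rm out})$.

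By Lemma~\ref{surface}, $\varphi_*y_0-y_1$ vanishes in $H_1(K')$. By Mayer-Vietoris, it is a combination of the circles $\partial\Sigma_{1,i}$. These also bound in $K_1$, because the slice $\theta=0$ of $K_{1,i}$ is exactly $\Sigma_{1,i}$. Hence $\varphi_*\delta(z)=\delta(\widehat\Psi z)$ in $H_1(K_1)$.

Proposition~\ref{criterion} shows that $(\Sp^5,K_0)$ and $(\Sp^5,K_1)$ are homeomorphic. The conic structure theorem \cite{Milnor} finishes the proof.
\end{proof}

\section{Construction of the Zariski Pairs}\label{sec_curves}

We begin with two curves of degree $15$. The first is
$$\Gamma_0=\{p_5^3+p_3^5=0\},$$
where $p_k$ is a general form of degree $k$. By Bertini's theorem, its singular set is $\Pi_0=\{p_5=p_3=0\}$, which consists of $15$ points of type $E_8$.

For the second, let $\omega$ be a primitive cube root of unity and consider
$$q=(x+y+z)^3+3(\omega-1)x^2y+3(\omega^2-1)xy^2+c\,xyz.$$
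Its restrictions to the coordinate lines are $(y+z)^3$, $(z+x)^3$, and $(x+\omega y)^3$. For general $c$ the cubic is smooth, and these lines are inflectional tangents. Put
$$\Gamma_1=\{q(x^5,y^5,z^5)=0\}.$$
Its singular set $\Pi_1$ consists of the $15$ points over the three flexes, all of type $E_8$.

\begin{lemma}\label{points}
One has $h^1(\mathcal I_{\Pi_0}(5))=1$, $h^1(\mathcal I_{\Pi_1}(5))=0$, and $h^1(\mathcal I_{\Pi_j}(k))=0$ for $k\geq6$.
\end{lemma}

\begin{proof}
For $\Pi_0$ this follows from the Koszul resolution. A quintic through $\Pi_1$ restricts on the coordinate lines to $\alpha(y^5+z^5)$, $\beta(z^5+x^5)$, and $\gamma(x^5+\omega y^5)$. Comparing coefficients gives $\alpha=\beta=\gamma$ and $\alpha=\omega\gamma$, so all three vanish. Thus the quintic is divisible by $xyz$, and $h^0(\mathcal I_{\Pi_1}(5))=6=21-15$. The points therefore impose independent conditions in degree $5$, and hence in every higher degree.
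\end{proof}

\begin{theo}\label{counter}
For every sufficiently large odd $n$, there is a Zariski pair $(C_0,C_1)$ of irreducible curves of degree $15n$, each with $15n^2$ points of type $E_8$ and no other singularities, such that $\Delta_{C_0}=\Phi_{15}$ and $\Delta_{C_1}=1$. The germs $g_0,g_1$ can be chosen to satisfy all the hypotheses of \cite{EIOT} and to have the same embedded topology.
\end{theo}

\begin{proof}
Let $C_j=\phi_j^{-1}(\Gamma_j)$, where $\phi_j:\P^2\to\P^2$ is given by three general forms of degree $n$. Such a map is finite, \'etale over $\Pi_j$, and transverse to the rest of $\Gamma_j$. So $C_j$ has the stated degree and singularities. It is irreducible because all its points are unibranch.

To obtain spare balls, fix $13$ points of $\C^2$ and a local equation $\eta$ of $\Gamma_j$ at a smooth point. For large $n$, there is a triple of forms $\phi_j^0$ with any prescribed $31$-jets at these points. Choose them so that $\eta\circ\phi_j^0$ has the $31$-jet of $x^6+y^7$ at each point. By finite determinacy, it then has this singularity. If the general triple $\phi_j$ is taken close to $\phi^0_j$, small Milnor balls at the $13$ points are spare balls for $C_j$. They remain so after a small general change of coordinates. Making this change and taking $h_j$ general, all the hypotheses of \cite{EIOT} hold.

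By \S\ref{sec_alex}, $\Delta_{C_j}$ is a power of $\Phi_{15}$, the Alexander polynomial of $E_8$. The exponent is $\ell_{7n}+\ell_{8n}$. The log canonical threshold of $E_8$ is $8/15$, and the multiplier ideal at this value is the maximal ideal. Hence $\ell_{7n}=0$ and, by \eqref{esnault},
$$\ell_{8n}=h^1\big(\phi_j^*\mathcal I_{\Pi_j}\otimes\mathcal O(8n-3)\big)=h^1\big(\mathcal I_{\Pi_j}\otimes\phi_{j*}\mathcal O(8n-3)\big).$$
The ring $\C[x,y,z]$ is free over the subring generated by the components of $\phi_j$. A homogeneous basis has one element of degree $3n-3$, and all the others have lower degree. So $\phi_{j*}\mathcal O(8n-3)$ is the sum of one copy of $\mathcal O(5)$ and line bundles of higher degree. Lemma~\ref{points} gives $\Delta_{C_0}=\Phi_{15}$ and $\Delta_{C_1}=1$. In particular, $(C_0,C_1)$ is a Zariski pair.

Finally, $\gcd(15n+2,30)=1$ for odd $n$, so Theorem~\ref{homeo} applies.
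\end{proof}

\section{The Jordan Form of the Monodromy}\label{sec_jordan}

In the last two sections $C_0,C_1$ are arbitrary irreducible curves of degree $d$ whose singular points are pairwise equisingular. No condition is imposed on $m=d+2$.

Let $M=\Sp^5\setminus K$, for the model $G$ of \S\ref{sec_model}. Let $W$ be the complement in $\D$ of $C$ and of the interiors of the $B_i$. Then $W$ is homotopy equivalent to the affine surface $\C^2\setminus C$, and
$$M=(\Sp^1\times W)\cup_{\Sp^1\times\partial W}M^{\rm loc},\qquad M^{\rm loc}=M_\infty\sqcup\bigsqcup_iM_i .$$
Here $M_i$ lies over $B_i$, and $M_\infty$ over the closure of $\P^2\setminus\D$.

\begin{lemma}\label{same}
The space $M^{\rm loc}$, together with the homotopy class of $\arg G$ and the product structure of its boundary, is the same for $g_0$ and $g_1$. So is the Euler characteristic of $W$.
\end{lemma}

\begin{proof}
For $M_\infty$, use the path in Lemma~\ref{step1}. For $M_i$, recall that equisingular plane curve germs can be joined by a $\mu$-constant family $f_\tau$ with a common Milnor ball, see \cite{Wall}. For small $\e$, the sets $\{f_\tau+\e\rho_ie^{i\theta}=0\}$ form a smooth family, which is a product with $\Sp^1$ near the boundary. The last assertion holds because the Euler characteristic of $C$ depends only on $d$ and the Milnor numbers.
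\end{proof}

\begin{lemma}\label{inject}
Let $\F$ be a field and $\lambda\in\F^*$. Assume that $\lambda=1$ or $H^1(W;\F_\lambda)=0$. Then $H_2(\partial W;\F_\lambda)\to H_2(W;\F_\lambda)$ is injective.
\end{lemma}

\begin{proof}
Remove an open tubular neighborhood of $C$ from $W$. The new part $\partial'W$ of the boundary is a circle bundle over a connected surface. By duality, it suffices to show that $H^1(W,\partial'W;\F_\lambda)=0$. If $\lambda\neq1$, then $\partial'W$ is acyclic and this is the hypothesis. If $\lambda=1$, it holds because $\partial'W$ is connected and $H_1(W)$ is generated by a meridian.
\end{proof}

\begin{theo}\label{jordan}
The complex monodromies of $g_0$ and $g_1$ have the same Jordan form.
\end{theo}

\begin{proof}
We must compare the $\C[t^{\pm1}]$-modules $H_2(\widetilde M;\C)$, where the tilde denotes the infinite cyclic cover defined by $\arg G$. On $\Sp^1\times W$ one has $\arg G=m\theta+\arg f$. Hence the cover of $\Sp^1\times W$ maps equivariantly, and by a homotopy equivalence, onto the $m$-fold cyclic cover $W_m$ of $W$. In the derived category of $\C[t^{\pm1}]$-modules, the chain complex of $\widetilde M$ is thus the cone of
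\begin{equation}\label{cone}
C_*(\partial W_m)\longrightarrow C_*(W_m)\oplus C_*(\widetilde M^{\rm loc}).
\end{equation}

By Lemma~\ref{same}, the source and the second component do not depend on $j$. The first component is a map of complexes over the semisimple ring $\C[t]/(t^m-1)$. Up to an isomorphism of its target, it is therefore determined by the kernels, and the dimensions of the cokernels, of the maps
$$H_k(\partial W;\C_\lambda)\longrightarrow H_k(W;\C_\lambda),\qquad\lambda^m=1.$$

A root of $\Delta_C$ with $\lambda^m=1$ would satisfy $\lambda^d=\lambda^{d+2}=1$. But $\Delta_C(\pm1)\neq0$, so there is no such root. Thus for $\lambda\neq1$ the target vanishes in degrees $0$ and $1$. For $\lambda=1$, the maps in these degrees are the augmentation and the linking number with $C$, both onto $\C$.

In degree $2$ all the maps are injective by Lemma~\ref{inject}, and in higher degrees both sides vanish. The dimension of the remaining cokernel is then fixed by the Euler characteristic of $W$. Hence the cone of \eqref{cone} does not depend on $j$.
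\end{proof}

\section{The Monodromy Modulo $p$}\label{sec_modp}

Assume that $d$ is even and let $p$ be an odd prime. For a nowhere vanishing function $u$, let $\sg(u)$ be the local system with fiber $\F_p$ and the monodromy of $\sqrt u$. Homology is taken with coefficients in $\sg(G)$ on $M$, and in $\sg(f)$ on $W$. Since $m$ is even, the former is the pull-back of the latter on $\Sp^1\times W$.

\begin{lemma}\label{tori}
The map $H_1(\partial W)\to H_2(M^{\rm loc})$, $y\mapsto\Sp^1\times y$, is injective.
\end{lemma}

\begin{proof}
The homotopy between $G$ and $\Phi+\e h$ respects the decomposition of $M$. For small $\e$, its zero sets avoid the cycles $\Sp^1\times y$ under consideration. We may therefore take $G=\Phi+\e h$. Put $w=\Phi/G$, so that $1-w=\e h/G$.

A punctured disc and $\C^*$ are acyclic for $\sg(w)$. Hence there is a class $\beta\in H^1(\C\setminus\{0,1\};\sg(w))$ with value $1$ on a small loop around $1$, represented by a cocycle which vanishes near $w=0$.

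Let $\alpha\in H^1(B_i\setminus C;\sg(f))$. On $M_i$ one has $h\neq0$, that is, $w\neq1$. The product $\alpha\cup w^*\beta$ has coefficients in $\sg(f)\otimes\sg(w)=\sg(G)$. It extends by zero across $\{\Phi=0\}$ to a class in $H^2(M_i)$. On $\Sp^1\times y$ the function $w$ is close to $1$, and it winds once around $1$ along the Hopf circle. So this class takes the value $\pm\alpha(y)$. As $\alpha$ is arbitrary, injectivity follows for $M_i$.

For $M_\infty$, use the projection $\pr=(z_2:z_3)$ onto $L$. Let $D_f,D_h\subset L$ be disjoint unions of small discs around the zeros of $f|_L$ and of $h$, with $D_f$ open. For large $\D$, the curve $C\setminus\D$ lies over $D_f$, and $\partial\D\setminus C$ retracts onto a circle bundle over $L\setminus D_f$. Over $L\setminus D_f$, the system $\sg(\Phi)$ is pulled back from a system with monodromy $-1$ around each removed disc. In particular, $H_1(\partial\D\setminus C)=H_1(L\setminus D_f)$.

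The first cohomology groups of $\partial D_f$ and $D_h$ vanish. So any $\alpha\in H^1(L\setminus D_f)$ is represented by a cocycle vanishing near $\partial D_f$ and on $D_h$. Then $\pr^*\alpha\cup w^*\beta$ extends by zero to $M_\infty$. Moving $y$ off $D_h$, we find again that its value on $\Sp^1\times y$ is $\pm\alpha(y)$.
\end{proof}

\begin{theo}\label{sextics}
Assume that $\pi_1(\P^2\setminus C_0)$ maps onto the dihedral group of order $2p$ and that $\pi_1(\P^2\setminus C_1)$ is abelian. Then $(V(g_0),0)$ and $(V(g_1),0)$ have different embedded topologies. This applies, with $p=3$, to Zariski's pair of sextics with six cusps.
\end{theo}

\begin{proof}
Let $b=\dim H_1(W)$. For $C_0$ the meridians map to reflections, so the dihedral quotient defines a non-zero class in $H^1(W)$ and $b\geq1$. For $C_1$, the group $\pi_1(W)$ is a central extension of a cyclic group, because $L$ is transverse to the curve. It is therefore abelian, hence equal to $\Z$, and $b=0$.

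The space $M$ fibers over the circle with fiber a bouquet of $2$-spheres, so $H_4(M)=0$. The Mayer-Vietoris sequence gives
\begin{multline*}
0\to H_2(\partial W)\to H_2(W)\oplus H_3(M^{\rm loc})\to H_3(M)\\
\to H_2(\partial W)\oplus H_1(\partial W)\xrightarrow{\ \gamma\ }H_2(W)\oplus H_1(W)\oplus H_2(M^{\rm loc}).
\end{multline*}
The dimension of $H_2(W)$ is $b$ plus the Euler characteristic of $W$. By Lemma~\ref{same}, it follows that
$$\dim H_3(M)=c+b+\dim\ker\gamma,$$
with the same constant $c$ for both germs.

For $C_1$, let $(x,y)\in\ker\gamma$. Lemma~\ref{inject} gives $x=0$, and then Lemma~\ref{tori} gives $y=0$. So $\dim H_3(M)=c$ for $g_1$, while $\dim H_3(M)>c$ for $g_0$.

Since $\pi_1(M)=\Z$, the local system $\sg(G)$ is intrinsic, and $\dim H_3(M)$ is an invariant of the embedded topology. By the Wang sequence, it is the number of Jordan blocks with eigenvalue $-1$ of the monodromy modulo $p$.

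For the sextics, the fundamental groups are $\Z/2*\Z/3$, which maps onto the dihedral group of order $6$, and $\Z/6$, see \cite{Zariski,Oka}.
\end{proof}

\end{document}
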